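\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\BB{{\mathcal B}}
\def\ii{{\mathrm i}}
\def\Tr{\operatorname{Tr}}
\def\TQ{\operatorname{Tr}^Q}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\PA{P_{\mathrm{APS}}}
\begin{document}
\title[Determinants and anomaly inflow]{Determinants and anomaly inflow\\ for local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the zeta determinant of $\mu-\ii P$, where $P$ is an operator of Dirac type on a compact manifold with boundary and a local boundary condition is imposed. As the mass $\mu$ tends to $-\infty$, we show that this determinant is, up to locally computable terms, the exponentiated eta invariant of the Atiyah--Patodi--Singer problem times the determinant of an explicit operator on the boundary. No product structure or orientation is needed, and the boundary condition need not be self-adjoint. A special case proves the anomaly inflow formula of Witten and Yonekura, for Dirac and for Majorana fermions. For self-adjoint conditions we obtain a formula for the eta invariant. For chiral bag conditions it supplies the boundary correction that restores homotopy invariance.
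\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Throughout, $M$ is a connected compact Riemannian manifold of dimension $m\ge2$ whose boundary $\Sigma$ is smooth and non-empty. Let $P=\gamma_i\nabla_{e_i}+\psi$ be a formally self-adjoint operator of Dirac type on a Hermitian bundle $V$. Here the $\gamma_i$ are skew-adjoint, $\nabla$ is unitary and compatible with $\gamma$, and $\psi$ is self-adjoint. Put $D:=-\ii P$.

We call a number \emph{local} if it is a sum of integrals, over $M$ and over $\Sigma$, of invariantly defined densities which depend smoothly on finite jets of the data. A function has a \emph{local expansion} if
$$f(\mu)=\sum_{j=0}^m(c_j+c_j'\log\mu)\mu^j+O(\mu^{-1}\log\mu)\quad\text{as}\quad\mu\to+\infty$$
with all $c_j$ and $c_j'$ local. We call $c_0$ the \emph{constant term}. In field theory these are the contributions that counterterms can remove.

Impose a local boundary condition $\BB$ such that $D_\BB$ is accretive and $D_\BB+\mu$ is elliptic with parameter $\mu\ge0$. The partition function of a fermion of mass $\mu$ is
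$$Z(\mu):=\exp\left\{-\partial_s\Tr(D_\BB+\mu)^{-s}\big|_{s=0}\right\}\quad\text{for}\quad\re\mu>0\,.$$
By results of Seeley \cite{Se69}, see also \cite{Gr96}, $\Tr(D_\BB+\mu)^{-m-1}$ has an expansion in the powers $\mu^{-1},\mu^{-2},\dots$ with local coefficients. Since
$$\Tr(D_\BB+\mu)^{-s}=\frac{m!}{\Gamma(s)\Gamma(m+1-s)}\int_0^\infty\nu^{m-s}\Tr(D_\BB+\mu+\nu)^{-m-1}d\nu\,,$$
there are local constants $\alpha_j$ so that
\begin{eqnarray}
&&\partial_\mu^{m+1}\log Z(\mu)=(-1)^mm!\,\Tr(D_\BB+\mu)^{-m-1},\label{e1a}\\
&&\log Z(\mu)=\sum_{j=0}^m\alpha_j\mu^j\Big(\log\mu-\sum_{k=1}^j\frac1k\Big)+O(\mu^{-1})\quad\text{as}\quad\mu\to+\infty\,.\label{e1b}
\end{eqnarray}
By Equation (\ref{e1a}), $Z$ extends to an entire function. By Equation (\ref{e1b}), nothing global survives at large positive mass. Our subject is large negative mass.

We begin with the self-adjoint case, where the answer is familiar. Let $P_\BB$ be self-adjoint, with $\BB$ either local and elliptic or of Atiyah--Patodi--Singer type \cite{APS}. Summing over the non-zero eigenvalues, set $\zeta(s)=\sum|\lambda|^{-s}$ and $\eta(s)=\sum\operatorname{sign}(\lambda)|\lambda|^{-s}$. These series converge for $\re s>m$ and continue to $\re s>0$ with only simple poles, whose residues are local \cite{GSm,Gr99,GrS}. Let $h=\dim\ker P_\BB$, let $\eta$ be the finite part of $\eta(s)$ at $s=0$, and put $\bar\eta(P_\BB):=\frac12(\eta+h)$. We write $Y^\sharp(\mu):=\overline{Y(\bar\mu)}$ for functions, and $Y^\sharp(\mu):=Y(\bar\mu)^*$ for operators.

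\begin{theorem}\label{t1.1}
Let $P_\BB$ be self-adjoint as above. Let $\log Y$ be holomorphic for $\re\mu>0$, satisfy Equation {\rm(\ref{e1a})}, and have a local expansion with constant term $c_0$. Then $Y$ is entire, $\eta(s)$ has at most a simple pole at $s=0$, and there are local constants $p_j$ so that
$$Y(-\mu)=\exp\Big\{-2\pi\ii\bar\eta(P_\BB)+2\ii\im c_0+\sum_{j=1}^mp_j\mu^j\Big\}Y^\sharp(\mu)\,.$$
\end{theorem}

\begin{proof}
Let $E(w)=(1-w)\exp(w+\dots+w^m/m)$ and $\Pi(\mu)=\prod_{\lambda\ne0}E(-\ii\mu/\lambda)$. Equation (\ref{e1a}) gives $\log Y=q+h\log\mu+\log\Pi$, where $q=\sum_{j\le m}q_j\mu^j$. As $\Pi^\sharp(\mu)=\Pi(-\mu)$,
$$Y(-\mu)=(-1)^he^{q(-\mu)-q^\sharp(\mu)}Y^\sharp(\mu)\,.$$
The coefficient of $\mu^j$ in the exponent is $2\ii\im q_j$ for $j$ even and $-2\re q_j$ for $j$ odd.

The function $\log\Pi$ has an expansion $\sum(b_j+b_j'\log\mu)\mu^j+O(\mu^{-1}\log\mu)$ with $b_j=c_j-q_j$. For $m<\re s<m+1$, termwise integration yields
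\begin{equation}\label{e1c}
\int_0^\infty\mu^{-s-1}\log\Pi(\mu)\,d\mu=\frac{\pi\zeta(s)}{2s\sin(\pi s/2)}+\ii\frac{\pi\eta(s)}{2s\cos(\pi s/2)}\,.
\end{equation}
The two summands come from the real and imaginary parts of $\log\Pi$. The left side continues to $\re s>-1$, with principal part $b_j(s-j)^{-1}+b_j'(s-j)^{-2}$ at $s=j$. Hence $\eta(s)$ has at most a simple pole at $0$, and $\im b_0=\frac\pi2\eta$. For even $j>0$, $\im b_j$ is a multiple of the residue of $\eta(s)$ at $j$. For odd $j$, $\re b_j$ is a multiple of the residue of $\zeta(s)$ at $j$. These residues are local.
\end{proof}

The chiral bag boundary conditions $\BB_\theta$ form an important family of local conditions. Gilkey and Kirsten \cite{GK} isolated heat coefficients which do not depend on the angle $\theta$. They also observed that the eta invariant of $\BB_\theta$ is not a homotopy invariant, although it is one on closed even dimensional manifolds, and they left the boundary contribution to be determined. For product structures it has been related to the eta invariant of a boundary operator by Beneventano, Santangelo and Wipf \cite{BSW} and by Ivanov and Vassilevich \cite{IV}.

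At the complex angle $\theta=-\ii\pi/2$ one reaches the condition $\ii\gamma_mu=u$ on $\Sigma$. It makes sense in every dimension and is not self-adjoint. Witten and Yonekura \cite{WY} argued that, with this condition, a fermion of large negative mass leaves a massless chiral fermion on $\Sigma$, and that the partition function becomes
\begin{equation}\label{e1d}
|\det B|\cdot e^{-2\pi\ii\bar\eta(\PA)}\,,
\end{equation}
where $B$ is the chiral Dirac operator of $\Sigma$. This \emph{anomaly inflow formula} underlies the description of fermion anomalies by eta invariants; see \cite{Wi,Yo} for recent uses. Its derivation employs the operator formalism of quantum field theory on a product collar. The boundary condition is not strongly elliptic \cite{IV}, so heat equation methods do not apply, and we know of no earlier mathematical proof.

We prove (\ref{e1d}) as a special case of a formula which holds in arbitrary geometry for a large class of local conditions. The class includes all the self-adjoint elliptic ones.

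The closest rigorous results are the following. Dai and Freed \cite{DF} interpreted $e^{2\pi\ii\bar\eta(\PA)}$ as an element of a determinant line. Scott and Wojciechowski \cite{SW} compared determinants for self-adjoint conditions which differ by smoothing operators. Fukaya et al.\ \cite{FF} expressed the Atiyah--Patodi--Singer index by a domain wall operator. We borrow from Forman \cite{Fo} and from Burghelea, Friedlander and Kappeler \cite{BFK} the reduction of a quotient of determinants to the boundary. The asymptotic analysis of \cite{BFK} needs ellipticity with parameter, which fails at negative mass. We reach negative mass by reflection in the imaginary axis, and then divide out the degenerate factor.

The paper is arranged as follows. Section \ref{s2} describes the boundary conditions and states the main theorem. Sections \ref{s3}, \ref{s4} and \ref{s5} prepare its proof, which is given in Section \ref{s6}. In Section \ref{s7} we evaluate the constant term for product structures and obtain (\ref{e1d}). Section \ref{s8} treats eta invariants and the chiral bag, and Section \ref{s9} contains closing remarks.

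\section{Local boundary conditions}\label{s2}
Near $\Sigma$, let $r$ be the distance to the boundary and let $e_m=\partial_r$. Let $E_\pm$ be the $\pm1$ eigenbundles of $\ii\gamma_m$. Trivialize $V$ by parallel transport along the normal geodesics, and absorb the square root of the volume factor into the sections. Tangential Clifford multiplication interchanges $E_+$ and $E_-$. Consequently
\begin{equation}\label{e2a}
D=\begin{pmatrix}-\partial_r+a_+(r)&-B(r)^*\\B(r)&\partial_r+a_-(r)\end{pmatrix},
\end{equation}
where the $a_\pm$ are endomorphisms and $B(r)$ is a first order tangential operator. Put $B:=B(0)$. Its principal symbol $b$ satisfies $b^*b=|\xi|^2$. If $\psi=0$, then $B$ is the chiral Dirac operator of $\Sigma$. The structures are \emph{product} if $a_\pm=0$ and $B(r)=B$ for small $r$.

Writing $u_\pm$ for the components of $u|_\Sigma$, Green's formula is
\begin{equation}\label{e2b}
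(Du,v)+(u,Dv)=(u_+,v_+)-(u_-,v_-)\,.
\end{equation}

The index of $B$ vanishes; this is cobordism invariance, and also follows from Lemma \ref{l5.1}. Let $|B|=(B^*B)^{1/2}$ and choose a unitary $U:L^2(E_+)\to L^2(E_-)$ with $B=U|B|$. It is unique if $B$ is invertible. The condition $u_-=-Uu_+$ defines the self-adjoint Atiyah--Patodi--Singer realization $\PA$.

By Equation (\ref{e2b}), the maximal accretive local boundary conditions are
$$u_-=Tu_+\quad\text{where}\quad T\in C^\infty(\operatorname{Hom}(E_+,E_-))\quad\text{and}\quad\|T\|\le1\,.$$
The self-adjoint ones are those with $T$ unitary. We denote the realizations by $D_T$ and $P_T$. If $T$ has locally constant rank, put $E_+^0=\ker T$ and $E_-^1=\operatorname{range}T$, and let $E_+^1$ and $E_-^0$ be their orthogonal complements. Let $B_{ij}$ and $T_{ij}$ be the blocks from $E_+^j$ to $E_-^i$. We call $B_{00}$ the \emph{edge operator}.

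\begin{definition}\label{d2.1}\rm
A bundle map $T$ with $\|T\|\le1$ is \emph{regular} if:
\begin{enumerate}
\item $b(\xi)-\nu T$ is invertible for all $\xi\ne0$ and all $\nu\in\mathbb R$.
\item $T$ has locally constant rank, and the edge operator is elliptic and invertible.
\end{enumerate}
\end{definition}

The Witten--Yonekura condition $T=0$ always satisfies (1), and is regular when $B$ is invertible. A unitary $T$ is regular exactly when it is elliptic, that is, when $b(\xi)-|\xi|T$ is invertible for all $\xi\ne0$.

Set
$$\lambda:=\mu+\sqrt{|\xi|^2+\mu^2}\quad\text{and}\quad k:=b(\xi)/\lambda\,.$$
Freeze coefficients in (\ref{e2a}) and keep the principal part. The decaying solutions of $(D-\mu)u=0$ then satisfy $u_-=ku_+$, and those of $(D+\mu)w=0$ satisfy $w_+=k^*w_-$. We have $\|k\|<1$ for $\mu>0$. So (1) implies that $1-k^*T$ is invertible for $\mu\ge0$ and $(\xi,\mu)\ne0$. Thus $D_T+\mu$ is elliptic with parameter, and its determinant $Z_T(\mu)$ is an entire function. At negative mass the relevant symbol is $k-T$, which degenerates at $\xi=0$ unless $T$ is invertible.

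For regular $T$, define a first order operator on $E_+^1$ by
$$C_T:=-T_{11}^{-1}(B_{11}-B_{10}B_{00}^{-1}B_{01})\,.$$
Then
\begin{equation}\label{e2c}
B-\nu T=\begin{pmatrix}1&B_{10}B_{00}^{-1}\\0&1\end{pmatrix}\begin{pmatrix}-T_{11}(C_T+\nu)&0\\0&B_{00}\end{pmatrix}\begin{pmatrix}1&0\\B_{00}^{-1}B_{01}&1\end{pmatrix}.
\end{equation}
Hence the principal symbol of $C_T$ has no real eigenvalues. Determinants of first order operators on $\Sigma$ are zeta determinants, with the cut along the negative axis. If $T=0$, we set $\det C_T=1$.

The following is our main result.

\begin{theorem}\label{t2.2}
Let $P$ be a formally self-adjoint operator of Dirac type on $M$ and let $T$ be regular. There are functions $f$ and $g$ with local expansions, whose constant terms are integrals over $\Sigma$, so that for large $\mu>0$:
\begin{enumerate}
\item $Z_T(-\mu)=e^{-2\pi\ii\bar\eta(\PA)}\det\{U^*(B-2\mu T)\}\,e^{f(\mu)}$.
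\smallbreak
\item $Z_T(-\mu)=e^{-2\pi\ii\bar\eta(\PA)}\dfrac{\det|B|}{\det C_T}\,e^{g(\mu)}$, if $B$ is invertible.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Assertion (1) says that the boundary carries a fermion with kinetic operator $B$ and mass matrix $2\mu T$. The interior of $M$ enters non-locally only through $\bar\eta(\PA)$. The operator $B-2\mu T$ acts between different bundles, so its determinant is an element of a line. The unitary $U$ trivializes that line, as in \cite{DF}.
\end{remark}

\section{Determinants on the boundary}\label{s3}
Let $n=m-1$. We write $\Psi^k$ for the classical pseudo-differential operators of order $k$ on $\Sigma$, and $\operatorname{res}$ for the Wodzicki residue. Let $Q$ be $|B|$ plus the orthogonal projection on $\ker B$. The weighted trace $\TQ X$ is the finite part of $\Tr(XQ^{-s})$ at $s=0$. We use the following facts \cite{PS,Sc}.
\begin{enumerate}
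\item[(T1)] $\TQ X=\Tr X$ if $X$ has order less than $-n$. The number $\TQ1$ is local.
\item[(T2)] $\TQ[X,Y]=\operatorname{res}(X[\log Q,Y])$. If $Q'$ is another weight of order one, then $\TQ X-\Tr^{Q'}X=\operatorname{res}(X(\log Q'-\log Q))$.
\item[(T3)] The finite part of the kernel of $XQ^{-s}$ on the diagonal defines an invariant density with integral $\TQ X$. In a chart, this density is the Hadamard finite part of $(2\pi)^{-n}\int\operatorname{tr}\sigma(X)d\xi$, corrected by a sphere integral of the term of degree $-n$ in the symbol of $X\log Q$.
\end{enumerate}

Call $X\in\Psi^0$ or $X\in\Psi^1$ \emph{sectorial} if its principal symbol has no eigenvalue in $(-\infty,0]$. For order one, $\det X$ is the zeta determinant, taken to be zero if $X$ is not invertible.

For order zero, choose a Jordan curve $\Gamma\subset\mathbb C\setminus(-\infty,0]$ which encloses the eigenvalues of the principal symbol and misses the spectrum of $X$. Finitely many eigenvalues $z_1,\dots,z_l$, counted with multiplicity, lie outside $\Gamma$. Put
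\begin{equation}\label{e3a}
\det X:=z_1\cdots z_l\,\exp\TQ\Big\{\frac1{2\pi\ii}\oint_\Gamma\log z\,(z-X)^{-1}dz\Big\}\,.
\end{equation}
By (T1), this does not depend on $\Gamma$. We have $\det X^*=\overline{\det X}$, and $\det(cX)=c^{\TQ1}\det X$ for $c>0$.

A family $X(\mu)$ is \emph{polynomial} if, for each $j$, the $j^{\rm th}$ homogeneous term below the principal symbol is a polynomial in $\mu$ of degree at most $j$, with locally determined coefficients. This property is preserved by products, parametrices and resolvents. We write $F\doteq G$ if $F=e^pG$, where $p(\mu)$ is a polynomial of degree at most $m$ with local coefficients and $p(0)$ is an integral over $\Sigma$.

\begin{lemma}\label{l3.1}\ 
\begin{enumerate}
\item Let $X_t$ be a holomorphic family of sectorial operators with fixed principal symbol. Then $\det X_t$ is holomorphic. Where $X_t$ is invertible,
$$\partial_t\log\det X_t=\TQ(X_t^{-1}\dot X_t)+\rho_t\,.$$
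Here $\rho_t$ is a residue computed from the symbols of $X_t$, $\dot X_t$ and $Q$, and it is linear in $\dot X_t$.
\item Let $X(\mu)$ be sectorial and $Y(\mu)\in1+\Psi^{-1}$, both families being polynomial. Then $\det(XY)\doteq\det(YX)\doteq\det X\det Y$.
\item If $W\in1+\Psi^{-1}$ is unitary, then $\det(1+W)=\det W\det(1+W^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For order one, $\partial_t\Tr X_t^{-s}=-s\Tr(\dot X_tX_t^{-s-1})$. So the derivative is the trace of $X_t^{-1}\dot X_t$ with weight $X_t$, and (T2) applies. For order zero, put $R=(z-X_t)^{-1}$. Then $\dot R=R^2\dot X_t+[R\dot X_t,R]$. The first summand, together with the factor $z_1\cdots z_l$, contributes $\TQ(X_t^{-1}\dot X_t)$. The second contributes a residue by (T2). This proves Assertion (1).

For Assertion (2), we may assume that $X$ is invertible, as otherwise all sides vanish. Let $Y_t=1+t(Y-1)$, which is invertible off a discrete subset of $\mathbb C$. By Assertion (1) and (T2), the logarithmic derivative in $t$ of $\det(Y_tX)/\det Y_t$ is a residue. It is a polynomial in $t$, and a polynomial in $\mu$ of degree at most $n$ with local coefficients. Integrate from $t=0$ to $t=1$. The product $XY$ is treated in the same way.

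For Assertion (3), all but finitely many eigenvalues $w$ of $W$ lie on a small arc around $1$, where $\log(1+w)=\log w+\log(1+\bar w)$. For the others use $1+w=w(1+\bar w)$.
\end{proof}

\section{Operators with a parameter}\label{s4}
We need a simple version of the calculi of Grubb \cite{Gr96} and of Grubb and Seeley \cite{GrS}. Let $\chi(\xi)$ vanish near $0$ and equal $1$ for $|\xi|\ge1$.

A family $G(\mu)$, defined for large real $\mu$, belongs to $\Psi^{a,d}$ if its kernel is $O(\mu^d)$ in $C^\infty$ off the diagonal and its symbol $p$ has, in each chart, an expansion of the following kind. There are locally determined functions $p_j(y,\xi,\mu)$, smooth for $\xi\ne0$, $\mu\ge0$ and homogeneous of degree $a+d-j$ in $(\xi,\mu)$, so that
\begin{eqnarray*}
&&|\partial_y^\beta\partial_\xi^\alpha p_j|\le C|\xi|^{a-j-|\alpha|}(|\xi|+\mu)^d,\\
&&\Big|\partial_y^\beta\partial_\xi^\alpha\Big(p-\sum_{j<J}\chi p_j\Big)\Big|\le C(1+|\xi|)^{a-J-|\alpha|}(|\xi|+\mu)^d
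\end{eqnarray*}
for all $\alpha,\beta,j,J$. We call $p_0$ the \emph{leading symbol}.

The weight $(|\xi|+\mu)^d$ is temperate uniformly in $\mu\ge1$. So the usual symbol calculus shows that the classes are closed under adjoints and that
$$\Psi^{a,d}\Psi^{a',d'}\subset\Psi^{a+a',d+d'},\qquad\Psi^{a-1,d}\subset\Psi^{a,d},\qquad\Psi^{a+1,d-1}\subset\Psi^{a,d}\,.$$
An element of $\Psi^{a,d}$ with $p_0=0$ lies in $\Psi^{a-1,d}$. Expanding the $p_j$ in Taylor series at $\mu=0$ shows that $G(\mu)$ is a polynomial family in $\Psi^{a+d}$.

There are two sources of examples. A fixed operator of order $a$ with locally determined symbol lies in $\Psi^{a,0}$. Next, say that a family is \emph{classical with parameter} if $\mu$ enters its symbol as one more cotangent variable, so that the homogeneous terms are smooth for $(\xi,\mu)\ne0$. Such a family of order $d$ lies in $\Psi^{0,d}$. If its principal symbol vanishes at $\xi=0$, then it lies in $\Psi^{1,d-1}$.

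\begin{lemma}\label{l4.1}\ 
\begin{enumerate}
\item If $G\in\Psi^{0,-1}$, then $(1+G)^{-1}\in1+\Psi^{0,-1}$.
\item If $G\in\Psi^{1,-1}$, then $\TQ G(\mu)$ has a local expansion whose coefficients are integrals over $\Sigma$.
\item Let $X\in1+\Psi^{1,-1}$. Suppose that its leading symbol has no eigenvalue in $(-\infty,0]$ for $\xi\ne0$, $\mu\ge0$. Then for large $\mu$ the spectrum of $X(\mu)$ misses $(-\infty,0]$, and $\log X\in\Psi^{1,-1}$. Thus $\log\det X=\TQ\log X$ has a local expansion.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G\in\Psi^{0,-1}$, then $\|G\|=O(\mu^{-1})$, so $1+G$ is invertible for large $\mu$. We have
$$(1+G)^{-1}=\sum_{j<2J}(-G)^j+G^J(1+G)^{-1}G^J\quad\text{and}\quad G^j\in\Psi^{1-j,-1}\ \text{ for }j\ge1\,.$$
The last term maps $H^{1-J}$ to $H^{J-1}$ with norm $O(\mu^{-2})$. As $J$ is arbitrary, Assertion (1) follows.

For Assertion (2) we use (T3). The correction term is a polynomial in $\mu$ with local coefficients. In the Hadamard integral take $J=n+2$. The remainder contributes $O(\mu^{-1})$. The term $\chi p_{n+1}$ is bounded by $C\chi|\xi|^{-n}(|\xi|+\mu)^{-1}$ and contributes $O(\mu^{-1}\log\mu)$. For $j\le n$, the function $p_j$ is integrable at $\xi=0$, and removing $\chi$ causes an error $O(\mu^{-1})$. By homogeneity,
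$$\int_{|\xi|\le R}p_j(y,\xi,\mu)d\xi=\mu^{n-j}\int_{|\xi|\le R/\mu}p_j(y,\xi,1)d\xi\,.$$
The finite part as $R\to\infty$ is therefore $\mu^{n-j}(\beta_j+\beta_j'\log\mu)$, with $\beta_j$ and $\beta_j'$ determined by $p_j$. The resulting densities are invariantly defined, being asymptotic coefficients of an invariant density.

For Assertion (3), the leading symbol $x$ tends to $1$ as $|\xi|/\mu\to0$. So its eigenvalues, together with $1$, lie inside a fixed curve $\Gamma\subset\mathbb C\setminus(-\infty,0]$. For $z$ on or outside $\Gamma$, the function $(z-x)^{-1}-(z-1)^{-1}$ is the leading symbol of some $G_z\in\Psi^{1,-1}$. The product of $z-X$ and $(z-1)^{-1}+G_z$, in either order, differs from $1$ by an element of $\Psi^{1,-1}$ with zero leading symbol. By Assertion (1),
$$(z-X)^{-1}\in(z-1)^{-1}+\Psi^{1,-1}\,,$$
uniformly for $z$ in compact sets. Since $\|X(\mu)\|$ is bounded, the spectrum lies inside $\Gamma$ for large $\mu$. Now integrate against $\log z$.
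\end{proof}

\section{The reflection operator}\label{s5}
Let $\re\mu\ge0$. If $(D-\mu)u=0$, then Equation (\ref{e2b}) gives
\begin{equation}\label{e5a}
2\re\mu\,\|u\|^2=\|u_+\|^2-\|u_-\|^2\,.
\end{equation}
So $u_+=0$ forces $u|_\Sigma=0$, and then $u=0$ by unique continuation \cite{BW}. In the same way, $(D+\mu)w=0$ and $w_-=0$ force $w=0$. These two elliptic problems are adjoint up to conjugating $\mu$, so both are uniquely solvable. Define
$$K(\mu)u_+:=u_-\quad\text{where}\quad(D-\mu)u=0\,.$$
This is the characteristic function of $D_0$ in the sense of Liv\v sic. For $\mu>0$ put
$$\kappa:=(B^*B+\mu^2)^{1/2},\qquad\kappa_-:=(BB^*+\mu^2)^{1/2},\qquad\hat K:=(\mu+\kappa_-)^{-1}B\,.$$
The operator $\hat K$ is the analogue of $K$ for the product half-cylinder. All three families are classical with parameter, and $U\kappa=\kappa_-U$.

\begin{lemma}\label{l5.1}\ 
\begin{enumerate}
\item $K$ is a holomorphic polynomial family in $\Psi^0$ near the half-plane $\re\mu\ge0$, with principal symbol $b/|\xi|$. If $(D+\mu)w=0$, then $w_+=K^\sharp(\mu)w_-$. If $\re\mu=0$, then $K(\mu)$ is unitary.
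\item For real $\mu$, we have $K\in\Psi^{1,-1}$ and $K-\hat K\in\Psi^{1,-2}$.
\item For product structures, the kernel of $K-\hat K$ is $O(\mu^{-\infty})$ in $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The problem defining $K$ is elliptic, depends holomorphically on $\mu$, and is elliptic with parameter $\mu\ge0$. The standard construction of its Poisson operator \cite{Gr96,Se69} shows that $K$ is holomorphic in $\Psi^0$. It also shows that for $\mu\ge1$ the family is classical with parameter, with principal symbol $k$, and that its symbol is determined by the jets of $P$ at $\Sigma$. This gives Assertion (3). Since $k$ vanishes at $\xi=0$, it also gives $K\in\Psi^{1,-1}$. Thus the family is polynomial for real $\mu$, and so for all $\mu$ by holomorphy.

Applying Equation (\ref{e2b}) to solutions of $(D-\bar\mu)u=0$ and $(D+\mu)w=0$ gives $w_+=K^\sharp(\mu)w_-$. For imaginary $\mu$, Equation (\ref{e5a}) and its analogue for $w$ show that $K$ and $K^*$ are isometries.

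It remains to study $R:=K-\hat K$, which is classical with parameter of order $-1$. Let $K(r)$ be the reflection operator of the manifold obtained by removing a collar of width $r$. It depends smoothly on $r$, and a solution of $(D-\mu)u=0$ satisfies $u_-(r)=K(r)u_+(r)$. Differentiating in $r$ and using (\ref{e2a}) gives the Riccati equation
$$2\mu K=B-KB^*K+\partial_rK+Ka_++a_-K\,.$$
We also have $2\mu\hat K=B-\hat KB^*\hat K$. Therefore
$$2\mu R=-RB^*K-\hat KB^*R+\partial_rK+Ka_++a_-K\,.$$
Each term on the right is classical with parameter of order $0$, and its principal symbol vanishes at $\xi=0$. So the principal symbol of $R$ vanishes at $\xi=0$, and $R\in\Psi^{1,-2}$.
\end{proof}

\section{The determinant at negative mass}\label{s6}
We first prove an identity which is exact at finite mass.

\begin{theorem}\label{t6.1}
Let $\|T\|\le1$ and let $T$ satisfy Definition {\rm\ref{d2.1} (1)}. For $\re\mu\ge0$,
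$$Z_T(-\mu)\doteq e^{-2\pi\ii\bar\eta(\PA)}\,Z_0^\sharp(\mu)\,\det\{U^*(K(\mu)-T)\}\,.$$
\end{theorem}

\begin{proof}
Let $S$ be either $T$ or $-U$, and let $D_S$ be defined by $u_-=Su_+$. Put $X:=1-K^\sharp S$. The principal symbol of $X$ is invertible and has spectrum in the disk $|z-1|\le1$, so $X$ is sectorial. For $\re\mu>0$, the operator $K^\sharp$ strictly decreases norms, so $X$ is invertible.

Let $R_0=(D_0+\mu)^{-1}$ and $\tau u=u_+$. Let $\mathcal P\varphi$ be the solution of $(D+\mu)w=0$ with $w_-=\varphi$. Then $\partial_\mu\mathcal P=-R_0\mathcal P$ and $K^\sharp=\tau\mathcal P$. Solving the boundary condition gives
$$(D_S+\mu)^{-1}-R_0=\mathcal PSX^{-1}\tau R_0\quad\text{and}\quad\partial_\mu X=\tau R_0\mathcal PS\,.$$
Each $\mu$-derivative gains one order of smoothing. After $m$ derivatives, every term of the Leibniz expansion is of trace class and may be permuted cyclically. Using Lemma \ref{l3.1} (1) and (T1), we obtain
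$$\Tr\partial_\mu^m\{(D_S+\mu)^{-1}-R_0\}=\Tr\partial_\mu^m\{X^{-1}\partial_\mu X\}=\partial_\mu^{m+1}\log\det X\,;$$
the residue term drops out, being a polynomial of degree less than $n$. Thus
$$Y_S:=Z_0\det(1-K^\sharp S)$$
satisfies Equation (\ref{e1a}) for $D_S$.

For real $\mu$ we have $X\in1+\Psi^{1,-1}$. Its leading symbol is $1-k^*T$ or $1+|\xi|/\lambda$, and has no eigenvalue in $(-\infty,0]$. By Lemma \ref{l4.1} and Equation (\ref{e1b}), $\log Y_S$ has a local expansion whose constant term is an integral over $\Sigma$.

Take $S=T$. Then $\log Z_T-\log Y_T$ is a polynomial which has a local expansion. Hence, for $\re\mu\ge0$,
\begin{equation}\label{e6a}
Z_T(\mu)\doteq Z_0(\mu)\det(1-K^\sharp(\mu)T)\,.
\end{equation}

Take $S=-U$ and apply Theorem \ref{t1.1} to $Y=Y_{-U}$. Put $W(\mu):=U^*K(\mu)$, which lies in $1+\Psi^{-1}$. If $\mu$ is imaginary, then $W$ is unitary and
$$Y(-\mu)=Z_0(-\mu)\det(1+W^*),\qquad Y^\sharp(\mu)=Z_0^\sharp(\mu)\det(1+W)\,.$$
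The factor $\det(1+W^*)$ vanishes only on a discrete set. By Lemma \ref{l3.1} (3) we may cancel it, and find
\begin{equation}\label{e6b}
Z_0(-\mu)=\exp\Big\{-2\pi\ii\bar\eta(\PA)+2\ii\im c_0+\sum_{j=1}^mp_j\mu^j\Big\}Z_0^\sharp(\mu)\det W(\mu)\,.
\end{equation}
Here $c_0$ is the constant term of $\TQ\log(1+W^*)$ for real $\mu$. Both sides are holomorphic, so Equation (\ref{e6b}) holds for $\re\mu\ge0$.

For imaginary $\mu$ we have $K^\sharp(-\mu)=K(\mu)^{-1}$, and $W(1-K^{-1}T)=U^*(K-T)$. Combining Equation (\ref{e6a}) at $-\mu$, Equation (\ref{e6b}) and Lemma \ref{l3.1} (2) proves the theorem on the imaginary axis. It extends to the half-plane by holomorphy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.2}]
Let $\mu$ be large and real, and let $\nu=2\mu$. Let $c$ be the principal symbol of $C_T$, modified near $\xi=0$ to be smooth. As $c$ has no real eigenvalues for large $\xi$, the symbol $(c+\nu)^{-1}$ defines an element of $\Psi^{0,-1}$. Its product with $C_T+\nu$, in either order, lies in $1+\Psi^{0,-1}$. By Lemma \ref{l4.1} (1), $(C_T+\nu)^{-1}\in\Psi^{0,-1}\subset\Psi^{-1,0}$. Equation (\ref{e2c}) now shows that
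$$(B-2\mu T)^{-1}\in\Psi^{-1,0}\,.$$

We use this inverse to divide out the degeneracy of $K-T$. Put
$$X:=(B-2\mu T)^{-1}\,2\kappa_-\,(K-T)\,.$$
Since $B=(\mu+\kappa_-)\hat K$,
$$2\kappa_-(K-T)-(B-2\mu T)=(\kappa_--\mu)(\hat K-2T)+2\kappa_-(K-\hat K)\,.$$
Now $\kappa_--\mu=BB^*(\mu+\kappa_-)^{-1}\in\Psi^{2,-1}$. By Lemma \ref{l5.1} (2), the last summand lies in $\Psi^{1,-1}\subset\Psi^{2,-1}$. Consequently $X\in1+\Psi^{1,-1}$.

The leading symbol of $X$ is a positive multiple of $(b-2\mu T)^{-1}(b-\lambda T)$. If this matrix had an eigenvalue $-t\le0$, then
$$b-\frac{\lambda+2\mu t}{1+t}\,T$$
would be singular, contrary to Definition \ref{d2.1} (1). By Lemma \ref{l4.1} (3), $\log\det X$ has a local expansion.

Let $F:=U^*(B-2\mu T)$. It has principal symbol $|\xi|$. We have
$$\kappa^{-1}F\in1+\Psi^{-1}\quad\text{and}\quad U^*(K-T)=\tfrac12(\kappa^{-1}F)X\,.$$
Two applications of Lemma \ref{l3.1} (2) give
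$$\det\{U^*(K-T)\}\doteq\det F\cdot\det X\cdot\det(B^*B+\mu^2)^{-1/2}\,.$$
The heat expansion of $B^*B$ shows that $\log\det(B^*B+\mu^2)$ has a local expansion. By Equation (\ref{e1b}), $\log Z_0^\sharp$ has one too, with constant term zero. Assertion (1) now follows from Theorem \ref{t6.1}.

Suppose that $B$ is invertible. Then $F=|B|(1-\nu B^{-1}T)$. By Equation (\ref{e2c}), the second factor is block triangular on $E_+^1\oplus E_+^0$, with diagonal entries $1+\nu C_T^{-1}$ and $1$. By (T2), we may replace $Q$ by its block diagonal part at the cost of a local polynomial. The weighted trace then sees only the diagonal blocks. So Lemma \ref{l3.1} (2) yields
$$\det F\doteq\det|B|\,\det(1+\nu C_T^{-1})\doteq\det|B|\,\frac{\det(C_T+\nu)}{\det C_T}\,.$$
By \cite{GrS,Se67}, there are local constants $\beta_j$ with
$$\Tr(C_T+\nu)^{-m}=\sum_{j=0}^n\beta_j\nu^{j-m}+O(\nu^{-m-1}\log\nu)\,.$$
As in the derivation of Equation (\ref{e1b}), $\log\det(C_T+\nu)$ has a local expansion. This proves Assertion (2).
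\end{proof}

\begin{remark}\rm
Suppose that $T=0$ and that $B$ has a kernel, with orthogonal projection $\pi_0$. Repeat the argument with the invertible operator $UQ$ in place of $B-2\mu T$. One finds $X=X_1-\pi_0$, where $X_1$ satisfies the hypotheses of Lemma \ref{l4.1} (3). The additional factor $\det(1-X_1^{-1}\pi_0)$ is the determinant of $\pi_0(1-X_1^{-1})\pi_0$ on $\ker B$, and is $O(\mu^{-\dim\ker B})$. So once the local terms are removed, $Z_0(-\mu)$ tends to zero, in agreement with (\ref{e1d}).
\end{remark}

\section{Evaluating the constant term for product structures}\label{s7}
For $T=0$ and product structures, the constant term can be found exactly. The result is the formula of \cite{WY}. By Equation (\ref{e1b}), dividing by the Pauli--Villars determinant $Z_0(\mu)$ would not change that term.

\begin{theorem}\label{t7.1}
Assume that the structures are product and that $B$ is invertible.
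\begin{enumerate}
\item $Z_0(-\mu)=e^{-2\pi\ii\bar\eta(\PA)}\det(\frac12|B|)\,e^{f(\mu)}$, where $f$ has a local expansion with constant term zero.
\item If $\psi=0$, then $\displaystyle\lim_{\mu\to+\infty}Z_0(-\mu)/|Z_0(-\mu)|=e^{-2\pi\ii\bar\eta(\PA)}$.
\item Suppose that an anti-unitary bundle map $J$ satisfies $J^2=-1$ and $JP=PJ$. Then $\operatorname{Pf}:=\exp(\frac12\log Z_0)$ extends from $\re\mu>0$ to an entire function, and
$$\operatorname{Pf}(-\mu)=e^{-\pi\ii\bar\eta(\PA)}\det(\textstyle\frac12|B|)^{1/2}\,e^{f(\mu)/2}\,.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Here $Q=|B|$. Let $\hat W:=U^*\hat K=Q(\mu+\kappa)^{-1}$. This operator is bounded below by a positive multiple of $\mu^{-1}$, and $\log\hat W=-\operatorname{arsinh}(\mu/Q)$. By Lemma \ref{l5.1} (3), for large $\mu$ the segment from $\hat W$ to $W$ consists of operators with positive real part. Integrating Lemma \ref{l3.1} (1) along it gives
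$$\TQ\log W=\TQ\log\hat W+O(\mu^{-\infty})\,.$$
Likewise $\TQ\log(1+W^*)$ is real up to $O(\mu^{-\infty})$. Hence $\im c_0=0$ in Equation (\ref{e6b}), and the formula of Assertion (1) holds with
$$f:=\sum_{j=1}^mp_j\mu^j+\overline{\log Z_0(\mu)}+\TQ\log W-\log\det(\textstyle\frac12Q)\,.$$
By Theorem \ref{t2.2}, applied to absolute values, $\re f$ has a local expansion. So does $\im f$, as $\TQ\log\hat W$ is real.

To find the constant term, subtract from $\operatorname{arsinh}w$ its Taylor polynomial of degree $n$ and call the result $a(w)$. Then $\TQ\operatorname{arsinh}(\mu/Q)$ differs from $\Tr a(\mu/Q)$ by a polynomial with no constant term. For $n<\re s<n+1$,
$$\int_0^\infty\mu^{-s-1}\Tr a(\mu/Q)\,d\mu=\frac{\Gamma(\frac s2)\Gamma(\frac{1-s}2)}{2s\sqrt\pi}\,\zeta_Q(s)\,,$$
where $\zeta_Q(s)=\Tr Q^{-s}$. The first factor is $s^{-2}+s^{-1}\log2+O(1)$ near $s=0$. So the constant term of $\Tr a(\mu/Q)$ is
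$$\zeta_Q'(0)+\zeta_Q(0)\log2=-\log\det(\textstyle\frac12Q)\,.$$
Assertion (1) follows.

If $\psi=0$, then the eta function of $\PA$ is holomorphic for $\re s\ge0$ \cite{Mu}. Consider the proof of Theorem \ref{t1.1} for $Y=Y_{-U}$. Equation (\ref{e1c}) gives $\im b_j'=0$ for all $j$, and $\im b_j=0$ for even $j>0$. Since $\im\log Y=\im\log Z_0+o(1)$, the first fact and Equation (\ref{e1b}) show that every $\alpha_j$ is real. Hence every $c_j$ is real, and the second fact shows that $p_j=0$ for $j$ even. The $p_j$ with $j$ odd are real. Thus $\im f\to0$, which proves Assertion (2).

For Assertion (3), suppose that $JXJ^{-1}=X^*$ with $J$ anti-unitary and $J^2=-1$. Then $X$ is symmetric for the non-degenerate skew form $(u,Jv)$. So its isolated eigenvalues of finite multiplicity have even algebraic multiplicity.

In our setting $J$ interchanges $E_+$ and $E_-$, and $JD=-DJ$. It follows that $JD_0J^{-1}=D_0^*$, that $JK=K^*J$ and $JU=U^*J$ on $E_+$, and that $J$ commutes with $\PA$. The anti-unitary map $J'=U^*J$ on $L^2(E_+)$ has square $-1$ and conjugates $W$ to $W^*$. Hence $D_0$, $\PA$, $W$ and $W^\sharp$ all have even multiplicities. In particular $\operatorname{Pf}$ is entire.

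For operators with even multiplicities, define $\det^{1/2}$ by halving the multiplicities and the exponent in Equation (\ref{e3a}). This is holomorphic along holomorphic families, and Lemma \ref{l3.1} (3) holds for it by the same proof. Define $\Pi^{1/2}$ by halving multiplicities as well. Then
$$\operatorname{Pf}\cdot\det{}^{1/2}(1+W^\sharp)=e^{q/2}\mu^{h/2}\Pi^{1/2}$$
for large real $\mu$, and therefore for $\re\mu\ge0$. The derivation of Equation (\ref{e6b}) now gives the same identity for $\operatorname{Pf}$ and $\det^{1/2}W$, with the exponent halved. For large $\mu$ we have $\det^{1/2}W=\exp(\frac12\TQ\log W)$. This completes the proof.
\end{proof}

\section{Eta invariants and the chiral bag}\label{s8}
For self-adjoint conditions, the main theorem reduces the eta invariant to a determinant on the boundary. The next result covers position dependent and matrix valued chiral angles, such as those considered in \cite{GJ,IKV}.

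\begin{theorem}\label{t8.1}
Let $B$ be invertible and let $T$ define a self-adjoint elliptic local boundary condition. There is a local integral $\ell$ over $\Sigma$ so that
$$\bar\eta(P_T)\equiv\bar\eta(\PA)+\frac1{2\pi}\arg\det(-T^{-1}B)+\ell\mod\mathbb Z\,.$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{t1.1} to $Y=Z_T$. By Equation (\ref{e1b}),
$$Z_T(-\mu)=e^{-2\pi\ii\bar\eta(P_T)}e^{f(\mu)}\,,$$
where $f$ has a local expansion with constant term zero. Compare this with Theorem \ref{t2.2} (2), noting that $C_T=-T^{-1}B$. Since $e^{f-g}$ is constant, the growing terms of $f$ and $g$ agree. Now equate the arguments of the limits.
\end{proof}

For the remainder of this section, let $m$ be even and let $\Sigma$ be oriented. We do not assume that $M$ is orientable. Each local orientation defines a chirality operator $\tilde\gamma$, and we assume that $P\tilde\gamma=-\tilde\gamma P$. Near $\Sigma$, the operator $\tilde\gamma$ is globally defined and interchanges $E_+$ and $E_-$. The operator $A:=\tilde\gamma B$ is then self-adjoint and of Dirac type on $\Sigma$.

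The chiral bag condition $\BB_\theta$ is $-\tilde\gamma e^{\theta\tilde\gamma}\gamma_mu=u$ on $\Sigma$. Taking components shows that it is given by
$$T=t\tilde\gamma\quad\text{where}\quad t=\frac{e^\theta+\ii}{e^\theta-\ii}\,.$$
Thus $C_T=-t^{-1}A$ if $t\ne0$. Suppose that $A$ is invertible. Since $\dim\Sigma$ is odd, the zeta function of $|A|$ vanishes at $0$. Separating the positive and negative eigenvalues of $A$ gives
\begin{equation}\label{e8a}
\det C_T=e^{\pm\pi\ii\bar\eta(A)}\det|A|\quad\text{for}\quad\pm\im t>0\,.
\end{equation}

\begin{remark}\rm
The condition $\|T\|\le1$ holds in the strip $-\pi\le\im\theta\le0$. The boundary factor $\det|B|/\det C_T$ of Theorem \ref{t2.2} (2) takes just three values there. It is $e^{-\pi\ii\bar\eta(A)}$ for $\im\theta>-\pi/2$, it is $e^{\pi\ii\bar\eta(A)}$ for $\im\theta<-\pi/2$, and it is $\det|A|$ at $\theta=-\ii\pi/2$. At the other points of the line $\im\theta=-\pi/2$, the condition is not regular.
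\end{remark}

We can now identify the boundary contribution left open in \cite{GK}. In what follows, $\theta$ is real, and deformations of the metric and of $P$ are required to preserve the relation $P\tilde\gamma=-\tilde\gamma P$.

\begin{theorem}\label{t8.3}
There is a local integral $\ell_\theta$ over $\Sigma$ so that:
\begin{enumerate}
\item If $A$ is invertible, then $\bar\eta(P,\BB_\theta)\equiv\bar\eta(\PA)+\frac12\bar\eta(A)+\ell_\theta\mod\mathbb Z$.
\item The invariant $I:=2\bar\eta(P,\BB_\theta)-\bar\eta(A)-2\ell_\theta\in\mathbb R/\mathbb Z$ is independent of $\theta$ and is unchanged by deformations, whether or not $A$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{t8.1} and Equation (\ref{e8a}). The density defining $\ell_\theta$ is built from symbols. So it is defined, and depends smoothly on the data, even when $A$ has a kernel. Thus $I$ is smooth in $\mathbb R/\mathbb Z$.

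Consider a deformation along which $A$ is invertible. By Assertion (1), $\dot I$ is the derivative of $2\bar\eta(\PA)$. On the other hand, the derivative of $\bar\eta(P,\BB_\theta)$ is locally computable \cite{GSm}, and its interior integrand vanishes because $m$ is even. So $\dot I$ depends only on the restriction of the family to a collar.

Now replace the pair $(P,\BB_\theta)$ by $(-P,\tilde\gamma\BB_\theta\tilde\gamma)$. On a collar the two pairs are conjugate under $\tilde\gamma$, so $\dot I$ is unchanged. But $\PA$ is replaced by $-\PA$, so Theorem \ref{t8.1} shows that $\dot I$ changes sign. Hence $\dot I=0$. The same holds for variations of $\theta$, since $\PA$ does not involve $\theta$.

In general, let $\phi$ be supported in a collar and equal to $1$ on $\Sigma$. Adding $-\delta\phi\tilde\gamma\gamma_m$ to $P$ preserves our assumptions and replaces $A$ by $A+\delta$. At a given value of the deformation parameter, $A+\delta$ is invertible for small $\delta\ne0$, so the derivative of $I$ vanishes there. Let $\delta\to0$.
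\end{proof}

\section{Conclusions}\label{s9}
The argument rests on two observations. First, the reflection operator is unitary for imaginary mass. This carries the local asymptotics at positive mass across to negative mass, and the eta invariant arises in the crossing. Second, the failure of ellipticity with parameter is confined to $\xi=0$, where $K-T$ is modelled by $(B-2\mu T)/2\mu$. After dividing by this model, every non-local term is $O(\mu^{-1}\log\mu)$.

The constant terms in Theorem \ref{t2.2} are given by finite symbol computations, but we have put them in closed form only in the setting of Theorem \ref{t7.1}. That is also the only setting in which we have treated Pfaffians. Finally, Definition \ref{d2.1} excludes maps $T$ whose rank jumps. Such maps describe domain walls inside $\Sigma$, and should lead to inflow in higher codimension.

\end{document}
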